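\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oY}{\overline{\mathcal{Y}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\lceil #1\rceil}

\begin{document}
\title[Emery convergence under switching]{Sharp convergence results for the Emery topology on sets of wealth processes stable under switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen both parts of the convergence theorem of C.~Cuchiero and J.~Teichmann~\cite{CT}. \emph{No unbounded profit with bounded risk} (NUPBR) implies \emph{predictable uniform tightness} (P-UT) for every set of wealth processes which is stable under switching, convex or not. This follows from a tail inequality, with the best constant in the convex case. In a fork-convex set, convergence of the terminal values to a maximal element implies convergence in the Emery topology, with no assumption of absence of arbitrage. Finally, under (NUPBR) and without convexity, we give a necessary and sufficient condition on a process for uniform convergence in probability towards it to imply Emery convergence.
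\end{abstract}

\maketitle

\section{Introduction}

The hard step in the \emph{Fundamental Theorem of Asset Pricing} (FTAP) is a passage from a weak to a strong mode of convergence. One knows that the terminal values of some admissible wealth processes converge to a maximal element, and one needs convergence of the processes in the Emery topology, since this is the topology in which sets of stochastic integrals are closed. We ask which features of a market are responsible for this passage, and at which limits it takes place.

The step was first carried out by F.~Delbaen and W.~Schachermayer~\cite{DS}, and then by Y.~Kabanov~\cite{Kab} for abstract convex sets with a concatenation property. C.~Cuchiero and J.~Teichmann~\cite{CT} isolated two statements behind it: (NUPBR) implies (P-UT), and under (NUPBR) uniform convergence in probability to a process with maximal terminal value implies Emery convergence. Together with I.~Klein they extended the argument to large financial markets, where concatenation holds on a dense subset~\cite{CKT}. Concatenation permits arbitrary leverage, and so excludes for instance a ban on borrowing. Under the weaker assumption of fork-convexity~\cite{Zit}, C.~Kardaras~\cite[Theorem 1.7]{Kar13} proved that (NUPBR) places all num\'eraire portfolios in the Emery closure. As he points out, maximal elements need not be num\'eraires in that setting, see also~\cite{Kar15}. Supermartingale deflators, on which the main proof of (P-UT) in~\cite{CT} rests, have since been constructed for still more general convex sets by D.~B\'alint~\cite{Bal}. All these results assume convexity and (NUPBR).

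Our only standing assumption is that an investor can move her entire wealth from one portfolio into another, or into cash. We prove three results. First, the tails which define (P-UT) are dominated by those which define (NUPBR), by an argument which works path by path (Theorem~\ref{th:tails}). Second, in the convex case maximality alone gives Emery convergence (Theorem~\ref{th:max}). In particular the Emery closure of a fork-convex set attains \emph{all} maximal elements. Third, maximality is not the exact condition. Under (NUPBR), uniform convergence in probability to $Y$ forces Emery convergence if and only if $Y$ is not the geometric mean of two limits of wealth processes $Ye^{A}\neq Ye^{-A}$ with $A$ continuous and increasing (Theorem~\ref{th:iff}). This may be compared with A.~Visintin's theorem that weak convergence in $L^1$ to a pointwise extreme limit is strong~\cite{Vis}.

Section~\ref{sec:setting} introduces the setting, and Section~\ref{sec:results} recalls the known argument and states the results. The tail inequalities are proved in Section~\ref{sec:put}, convergence at maximal elements in Section~\ref{sec:max}, and the characterization in Section~\ref{sec:iff}. Appendix~\ref{app} shows by examples that the remaining hypotheses cannot simply be omitted.

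\section{Setting}\label{sec:setting}

Let $(\Omega,\F,(\F_t)_{t\in[0,1]},P)$ satisfy the usual conditions, and let $\mathbb D$ be the space of adapted c\`adl\`ag processes. A \emph{grid} is a deterministic partition $0=t_0<\dots<t_m=1$. We write $b\mathcal E$ for the set of strategies $H=\sum_kH_k1_{]t_{k-1},t_k]}$ on some grid, with $H_k$ bounded and $\F_{t_{k-1}}$-measurable. For $X\in\mathbb D$ put $|X|^*=\sup_t|X_t|$ and
\[
\nn{X}=E[|X|^*\wedge1],\qquad \nn{X}_E=\sup_{H\in b\mathcal E,\ |H|\le1}\nn{H\bullet X}.
\]
For processes with a common initial value, $\nn{X-Y}$ metrizes uniform convergence in probability (ucp), and $\nn{X-Y}_E$ is the Emery metric. Allowing stopping times in the grids does not change it, by right-continuity.

We use the following standard facts, see~\cite{Eme,Mem,Pro}. A process $X\in\mathbb D$ is a semimartingale if and only if $\{(H\bullet X)_1: H\in b\mathcal E,\ |H|\le1\}$ is bounded in $L^0$. For semimartingales, the supremum in $\nn{X}_E$ may be taken over all predictable $H$ with $|H|\le 1$. The semimartingales form a complete topological vector space for the Emery topology, on which products and composition with $C^2$ functions are continuous.

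\begin{definition}\label{def:sw}
A set $\Y\subset\mathbb D$ is called a \emph{switching set} if
\begin{itemize}
\item each $Y\in\Y$ is non-negative, starts at $1$, and satisfies $Y_t=0$ a.s.\ on $\{Y_s=0\}$ for $s<t$,
\item the constant process $1$ (cash) belongs to $\Y$,
\item for $X,Y\in\Y$, $t\in[0,1]$ and $D\in\F_t$ with $D\subset\{Y_t>0\}$, the process which equals $(X_t/Y_t)Y$ on $D\times[t,1]$ and $X$ elsewhere belongs to $\Y$.
\end{itemize}
We denote by $\oY$ the ucp closure of $\Y$, and by $\widehat K$ the closure in $L^0$ of $\{Y_1:Y\in\Y\}$. An element $h\in\widehat K$ is \emph{maximal} if $g\in\widehat K$ and $g\ge h$ imply $g=h$.
\end{definition}

\begin{remark}\label{rem:old}
Let $\W$ be a fork-convex set containing $1$, as in~\cite{CT,Kar13}. Alternatively let $\W=1+\mathcal X_1$, where $\mathcal X_1$ is a convex set of $1$-admissible processes with the concatenation property, as in~\cite{Kab,CT,CKT}. In either case a switch from $X\in\W$ into $Y\in\W$ with $Y\ge\eps>0$, on an event $D\cap\{X_t\le n\}$, stays in $\W$. Moreover $(1-\eps)Y+\eps\to Y$. Hence the elements of $\overline\W$ with $\inf_tY_t>0$ form a convex switching set $\Y$ with $\oY=\overline\W$. Our results are stated for $\oY$, so they cover these settings.
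\end{remark}

For $a>0$ define
\[
\beta(a)=\sup_{Y\in\Y}P[Y_1>a],\qquad
\gamma(a)=\sup_{Y\in\Y,\ H\in b\mathcal E,\ |H|\le1}P[|H\bullet Y|^*>a].
\]
Neither function changes if $\Y$ is replaced by $\oY$. Switching into cash on finer and finer grids shows that $P[|Y|^*>a]\le\beta(a)$ for $Y\in\oY$.
\begin{description}
\item[(NUPBR)] $\beta(a)\to0$ as $a\to\infty$.
\item[(P-UT)] $\gamma(a)\to0$ as $a\to\infty$.
\end{description}
Since $\beta(a+1)\le\gamma(a)$, (P-UT) implies (NUPBR).

\begin{lemma}\label{lem:closure}
Let $\Y$ be a switching set.
\begin{enumerate}
\item The third property of Definition~\ref{def:sw} holds for $\oY$, also when $t$ is replaced by a stopping time $\tau\le1$.
\item Let $\Y$ be convex and $Y^1,\dots,Y^r\in\oY$. Let $\theta^i\in b\mathcal E$ be non-negative strategies on a common grid, and $W=1+\sum_i\theta^i\bullet Y^i$. If $\sum_i\theta^i_kY^i_{t_{k-1}}\le W_{t_{k-1}}$ for all $k$, then $W\in\oY$.
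\end{enumerate}
\end{lemma}

\begin{proof}
(1) For deterministic $t$, approximate $X,Y$ by $X^n,Y^n\in\Y$ and switch on $D\cap\{Y^n_t>0\}$. Finitely valued stopping times follow by iteration. In general take finitely valued $\tau_n\downarrow\tau$ and switch on $D\cap\{Y_{\tau_n}>0\}$. The resulting paths converge uniformly, by right-continuity.

(2) Note that $W\ge0$. Let $c>0$ be a bound for $\sum_i\theta^i$. Replacing $Y^i$ by $(Y^i+\eps)/(1+\eps)$ and $W$ by $(W+c\eps)/(1+c\eps)$ preserves the hypothesis, with rescaled $\theta^i$. So we may assume that all processes are bounded away from $0$. Put $Y^0=1$. On $[t_{k-1},t_k]$ we then have $W=W_{t_{k-1}}\sum_{i=0}^r\pi_iY^i/Y^i_{t_{k-1}}$, with $\F_{t_{k-1}}$-measurable convex weights $\pi_i$. If $\pi$ takes finitely many values, this step is obtained by forming a convex combination of switches on each level set of $\pi$ in turn. A general $\pi$ is a uniform limit of such weights. Conclude by induction on $k$.
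\end{proof}

\section{The known convergence result and its improvement}\label{sec:results}

In the setting of~\cite{Kab}, and under (NUPBR), Theorem~3.3 of~\cite{CT} (in the numbering of the arXiv version) is obtained as follows. A supermartingale deflator and Burkholder's inequality give (P-UT). If in addition the processes converge in ucp, a theorem of J.~M\'emin and L.~S\l{}omi\'nski~\cite{MS} gives Emery convergence of all parts except the drifts. If the drifts did not converge, one would follow the larger of two drifts, take convex combinations, and contradict maximality.

For a general switching set neither deflators nor convex combinations are available, and without (NUPBR) there is no (P-UT). The following three theorems hold nevertheless.

\begin{theorem}\label{th:tails}
Let $\Y$ be a switching set and $a\ge1$.
\begin{enumerate}
\item If $\Y$ is convex, then $\gamma(2a)\le\beta(a)$. The constant $2$ cannot be replaced by a smaller one.
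\item In general, $\gamma(175a)\le2\beta(a)$.
\end{enumerate}
In particular (NUPBR) and (P-UT) are equivalent, and they imply that all elements of $\oY$ are semimartingales.
\end{theorem}

We have not tried to optimize the constants in (2).

\begin{theorem}\label{th:max}
Let $\Y$ be a switching set, and let $Y^n\in\oY$ be such that $Y^n_1$ converges in probability to a maximal element $h$ of $\widehat K$.
\begin{enumerate}
\item If $\Y$ is convex, then $(Y^n)$ converges in the Emery topology.
\item Suppose that $Y^n\to Y$ in ucp. Then $Y^n\to Y$ in the Emery topology in each of the following cases:
\begin{itemize}
\item[(a)] the $Y^n$ are semimartingales and $\inf_tY_t>0$ a.s.;
\item[(b)] (NUPBR) holds.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:iff}
Let $\Y$ be a switching set satisfying (NUPBR), and let $Y\in\oY$. The following are equivalent.
\begin{enumerate}
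\item Every sequence in $\oY$ which converges to $Y$ in ucp converges to $Y$ in the Emery topology.
\item If $A$ is a continuous adapted increasing process with $A_0=0$, and both $Ye^{A}$ and $Ye^{-A}$ belong to $\oY$, then $Ye^A=Y$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (2) is strictly weaker than maximality. Take a trivial filtration and the smallest switching set containing $e^t$. Then $\oY$ consists of the functions $\exp\int_0^tr_s\,ds$ with $0\le r\le1$. Condition (2) holds exactly when $r\in\{0,1\}$ a.e., whereas only $r=1$ gives a maximal terminal value.
\end{remark}

\begin{corollary}\label{cor}
Let $\W$ be as in Remark~\ref{rem:old} and closed in the Emery topology. Each maximal $h\in\widehat K$ is the terminal value of exactly one $Y^h\in\W$, and $h\mapsto Y^h$ is continuous from $L^0$ to the Emery topology. Under (NUPBR) the set $\{f\in L^0_{\ge0}: f\le W_1\text{ for some }W\in\W\}$ is closed in $L^0$.
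\end{corollary}

\begin{proof}
Existence follows from Theorem~\ref{th:max}(1). Uniqueness and continuity follow by applying that theorem to interlaced sequences. Under (NUPBR), $\widehat K$ is convex, closed and bounded. Hence each of its elements lies below a maximal one, and its solid hull is closed~\cite[Lemma 1.2, Proposition 1.8]{Kar15}.
\end{proof}

In the setting of~\cite{Kab} this closedness is what is needed for the FTAP, see~\cite[Section 3]{CT}. Our proof of Theorem~\ref{th:max}(1) uses only Lemma~\ref{lem:closure}, Mazur's lemma and martingales in finite discrete time.

\section{(NUPBR) implies (P-UT)}\label{sec:put}

Fix $a\ge1$, $Y\in\Y$ and $H\in b\mathcal E$ with $|H|\le1$. Fix a grid which refines that of $H$, and put $y_k=Y_{t_k}$. For sequences we write $\Delta z_k=z_k-z_{k-1}$ and $(H\bullet z)_k=\sum_{i\le k}H_i\Delta z_i$. By right-continuity it suffices to bound the tail of $\max_k|(H\bullet y)_k|$, uniformly in the grid.

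\subsection{The convex case}

The function $u$ below is, up to a shift, the one used by D.~Burkholder for the weak-type inequality for martingale transforms~\cite{Bur}. We read it as a hedging strategy, in the spirit of~\cite{BS}. The point is that this hedge needs neither short sales nor borrowing.

\begin{proof}[Proof of Theorem~\ref{th:tails}(1)]
Put $x=y/(2a)$, $z=H\bullet x$ and
\[
u(x,z)=1-(1-x)^2+z^2,\qquad u_k=u(x_k,z_k).
\]
Let $\rho\ge1$ be the first $k$ with $x_k+|z_k|\ge1$, and $\rho=\infty$ if there is none. Define
\[
\theta_k=2(1-x_{k-1}+H_kz_{k-1})1_{\{k\le\rho\}}\in[0,4],\qquad v=u_0+\theta\bullet x .
\]
For $k\le\rho$ and real $s$,
\begin{equation}\label{eq:tangent}
u(x_{k-1}+s,z_{k-1}+H_ks)=u_{k-1}+\theta_ks-(1-H_k^2)s^2 .
\end{equation}
Hence $v_k\ge u_k$ for $k\le\rho$. Since $2x(1-x+|z|)\le u(x,z)$, we also get $\theta_kx_{k-1}\le v_{k-1}$ for $k\le\rho$, and $v\ge0$. By Lemma~\ref{lem:closure}(2), $v_m/u_0$ is the terminal value of an element of $\oY$.

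Let $\rho<\infty$. The segment from $(x_{\rho-1},z_{\rho-1})$ to $(x_\rho,z_\rho)$ meets the set $\{x+|z|=1\}$, on which $u=1$. By~\eqref{eq:tangent}, $1\le u_{\rho-1}+\lambda\theta_\rho\Delta x_\rho$ for some $\lambda\in\,]0,1]$. As $u_{\rho-1}<1$, the same holds with $\lambda=1$, so $v_m=v_\rho\ge1$. Since $0<u_0<1/a$, we obtain $P[\rho<\infty]\le\beta(a)$, which proves the inequality.

For optimality let $\Y$ consist of all non-negative martingales starting at $1$, on a sufficiently rich space. Then $\beta(a)\le1/a$. Let $Y$ jump to $n$ with probability $1/n$, and to $0$ otherwise. From $n$ let it jump to $4n$ with probability $1/4$, and to $0$ otherwise. With $H=1$ at the first jump and $H=-1$ at the second, $P[|H\bullet Y|^*\ge2n-1]=1/n$. For $c<2$ and large $n$ this gives $\gamma(c(n+1))\ge1/n>\beta(n+1)$.
\end{proof}

\subsection{The general case}

Here (NUPBR) does not yield a deflator. For instance, let $\Y$ consist of cash and of processes with a single jump from $1$ to $\xi_n$, where the $\xi_n\ge1$ are i.i.d.\ with infinite mean and are revealed at the time of the jump. Then (NUPBR) holds, but the averages of the $\xi_n$ tend to infinity.

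We cut the range of $\log Y$ into strips. If $H\bullet Y$ is large, some all-or-nothing strategy makes a large gain in some strip. We do not know in advance which one, and select it by means of random thresholds.

\begin{proof}[Proof of Theorem~\ref{th:tails}(2)]
\emph{Step 1: strips.} For $j\ge1$ put $\ell^j_k=j+\log(y_k/a)$ and $z^j_k=(\ell^j_k\vee0)\wedge1$. If $y_k\le a$, then
\begin{equation}\label{eq:strips}
y_k=a\sum_{j\ge1}e^{-j}\big(e^{z^j_k}-1\big).
\end{equation}
Write $z=z^j$ and $(z_-)_k=z_{k-1}$. We have $|\Delta e^z-e^{z_-}\Delta z|\le\frac e2(\Delta z)^2$ and $\sum_{i\le k}(\Delta z_i)^2\le1-2(z_-\bullet z)_k$. Therefore
\[
\pm H\bullet e^z\le\tfrac e2+(\pm He^{z_-}-ez_-)\bullet z .
\]
The integrand on the right lies in $[-6,1]$. Write it as $7F^\pm-6$ with $0\le F^\pm\le1$, so that $\pm H\bullet e^z\le8+7F^\pm\bullet z$. Expand $F^\pm=\sum_{i\ge1}2^{-i}F^{\pm,i}$ with predictable digits $F^{\pm,i}\in\{0,1\}$. For $\alpha=(j,i,\pm)$ set
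\[
G^\alpha_k=\begin{cases}1&\text{if }z^j_{k-1}=0,\\ 0&\text{if }z^j_{k-1}=1,\\ F^{\pm,i}_k&\text{otherwise,}\end{cases}
\qquad c^\alpha_k=\max_{0\le l\le k}(G^\alpha\bullet z^j)_l,\qquad p_\alpha=e^{-j}2^{-i}.
\]
Then $G^\alpha\Delta z^j\ge F^{\pm,i}\Delta z^j$. By~\eqref{eq:strips},
\begin{equation}\label{eq:clock}
\max_k|(H\bullet y)_k|\le a\Big(5+7\sum_\alpha p_\alpha c^\alpha_m\Big)\quad\text{on }\{\max_ky_k\le a\}.
\end{equation}

\emph{Step 2: the strategy.} Fix numbers $U_\alpha>0$. Let $\sigma$ be the first $k$ such that $c^\alpha_k>U_\alpha$ for some $\alpha$, and select the first such $\alpha$ in a fixed enumeration. Hold $Y$ up to $t_\sigma$. In each later step $k$, invest everything in $Y$ if $G^\alpha_k=1$ and $y_{k-1}>0$, and in cash otherwise. Move into cash for good as soon as the wealth exceeds $a$ at a grid time. This defines $W^U\in\Y$.

We claim that $W^U_1>a$ if $\sigma<\infty$ and the selected $\alpha=(j,i,\pm)$ satisfies $c^\alpha_m>U_\alpha+j+1$. Drop the superscripts and put $g=G\bullet z$. Let $l$ be the first index with $g_l=c_m$. Since $g_\sigma\le U+1$, we have $l>\sigma$ and $g_l-g_\sigma>j$. The sequence $g$ increases strictly at $\sigma$ and at $l$, so $\ell_\sigma>0$ and $\ell_l>0$. In particular $y_k>0$ for $k\le l$. Now decompose
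\[
\ell=(\ell\wedge0)+z+(\ell-1)^+ .
\]
If $G_k=1$, then $\ell_{k-1}<1$, so the last term does not decrease in step $k$. If $G_k=0$, then $\ell_{k-1}>0$, so the first term does not increase. The increments of the first term over $\sigma<k\le l$ sum to zero, so those with $G_k=1$ have a non-negative sum. Thus
\[
\sum_{\sigma<k\le l}G_k\Delta\ell_k\ge g_l-g_\sigma>j .
\]
Unless it has exceeded $a$ earlier, the wealth at $t_l$ is therefore larger than $y_\sigma e^j>a$. This proves the claim.

\emph{Step 3: random thresholds.} On an auxiliary space $(\Omega',P')$ let the $U_\alpha$ be independent and exponential with rates $p_\alpha/16$. Fix $\omega$ with $\max_k|(H\bullet y)_k|>175a$. Then
\[
P'\big[U_\alpha<c^\alpha_m\le U_\alpha+j+1\text{ for some }\alpha=(j,i,\pm)\big]\le\tfrac18\sum_{j\ge1}(j+1)e^{-j}<\tfrac14 .
\]
Outside this event, $\sigma<\infty$ implies $W^U_1>a$. If $\max_ky_k>a$, then $\sigma=\infty$ also implies $W^U_1>a$. If $\max_ky_k\le a$, then~\eqref{eq:clock} gives $\sum_\alpha p_\alpha c^\alpha_m>24$, so that $P'[\sigma=\infty]\le e^{-3/2}<1/4$. In both cases $P'[W^U_1>a]\ge1/2$. Fubini's theorem yields $P[\max_k|(H\bullet y)_k|>175a]\le2\beta(a)$.
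\end{proof}

\section{Convergence at maximal elements}\label{sec:max}

Consider processes $L^n\in\mathbb D$, $n\ge1$, which are uniformly small but are not small as integrators:
\begin{equation}\label{eq:L}
L^n_0=0,\qquad |L^n|\le4^{-n},\qquad\liminf_n\nn{L^n}_E>0 .
\end{equation}
Let $\cS_N$ be the set of all processes $\sum_{n\in F}G^n\bullet L^n$, where $F\subset\{N,N+1,\dots\}$ is finite and the $G^n\in b\mathcal E$ are $\{0,1\}$-valued with $\sum_nG^n\le1$.

The next proposition shows that switching among the $L^n$ produces a gain with vanishing risk. Following the largest drift is the idea of~\cite[Lemma 4.11]{DS}, and the use of discrete Doob decompositions to detect arbitrage is taken from~\cite{BSV}. Convex combinations are avoided because two gains can be merged into one which almost dominates both.

\begin{proposition}\label{prop:gain}
Assume~\eqref{eq:L}. Then there are $S^N\in\cS_N$ and a random variable $g$, with $0\le g\le1$ and $E[g]>0$, such that $S^N_1\to g$ and $\inf_tS^N_t\to0$ in probability.
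\end{proposition}

\begin{proof}
Put $\phi(x)=x^+\wedge1$ and $v_N=\sup_{S\in\cS_N}E[\phi(S_1)]$. The $v_N$ decrease to a limit $v$.

\emph{Step 1: a fixed grid.} Fix a grid and a finite set $F\subset\{N,N+1,\dots\}$. Define
\[
a^n_k=E[L^n_{t_k}-L^n_{t_{k-1}}\,|\,\F_{t_{k-1}}],\quad M^n_k=L^n_{t_k}-\sum_{i\le k}a^n_i,\quad\Lambda_k=\sum_{i\le k}\max_{n\in F}(a^n_i)^+ .
\]
Let $\rho$ be the first $k$ with $\Lambda_k\ge1$, and $\rho=m$ if there is none. Then $\Lambda_\rho\le1+2\cdot4^{-N}\le3/2$. For $n\in F$ put $\eps=4^{-n}$ and $V_k=\eps-L^n_{t_k}\in[0,2\eps]$. Then
\[
E[V_k^2-V_{k-1}^2\,|\,\F_{t_{k-1}}]\ge-4\eps(a^n_k)^++E[(\Delta M^n_k)^2\,|\,\F_{t_{k-1}}].
\]
Summing over $k\le\rho$ gives $E[(M^n_\rho)^2]\le4\eps^2+6\eps\le7\eps$. By Doob's inequality, for predictable $H$ with $|H|\le1$,
\begin{equation}\label{eq:doob}
E\Big[\max_{k\le\rho}|(H\bullet M^n)_k|\Big]\le6\cdot2^{-n}.
\end{equation}

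Let $S=\sum_{n\in F}G^n\bullet L^n\in\cS_N$ be built on this grid. On $\{\Lambda_m<1\}$ we have $\rho=m$ and $S_1\le\Lambda_m+\sum_n|(G^n\bullet M^n)_m|$. Elsewhere $\phi(\Lambda_m)=1$. Hence
\begin{equation}\label{eq:upper}
E\big[(\phi(S_1)-\phi(\Lambda_m))^+\big]\le12\cdot2^{-N}.
\end{equation}
Define the \emph{greedy} element $\widehat S\in\cS_N$ by taking $G^n_k=1$ if $k\le\rho$, $a^n_k>0$ and $n$ is the smallest index in $F$ which maximizes $a^n_k$. Then $\widehat S_{t_k}=\Lambda_{k\wedge\rho}+\sum_n(G^n\bullet M^n)_k$, so
\begin{equation}\label{eq:greedy}
E\Big[\max_k|\widehat S_{t_k}-\phi(\Lambda_k)|\Big]\le13\cdot2^{-N},\qquad E[\phi(\Lambda_m)]\le v_N+13\cdot2^{-N}.
\end{equation}

\emph{Step 2: $v>0$.} Let $H\in b\mathcal E$ with $|H|\le1$. Apply Step 1 to the grid of $H$ and $F=\{N\}$. We have $\sum_k|a^N_k|=2\Lambda_m-L^N_1+M^N_m$. Thus
\[
|H\bullet L^N|^*\le2\Lambda_m+|M^N_m|+\max_k|(H\bullet M^N)_k|+3\cdot4^{-N}.
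\]
We use this on $\{\Lambda_m<1\}$, and the bound $1\le2\phi(\Lambda_m)$ elsewhere. With~\eqref{eq:doob} and~\eqref{eq:greedy} we get $\nn{L^N}_E\le2v_N+40\cdot2^{-N}$. Hence $v>0$.

\emph{Step 3: convergence.} Choose $S\in\cS_N$ with $E[\phi(S_1)]\ge v_N-2^{-N}$. Let $S^N$ be the greedy element for the grid and index set of $S$, and put $g_N=\phi(S^N_1)$. By~\eqref{eq:upper} and~\eqref{eq:greedy}, $E[g_N]\to v$ and $S^N_1-g_N\to0$ in $L^1$. Also $\inf_tS^N_t\to0$ in probability, since $S^N$ moves by at most $2\cdot4^{-N}$ between grid times.

Let $N'\ge N$. Apply Step 1 to a common refinement of the grids of $S^N$ and $S^{N'}$ and to the union of their index sets. This gives
\[
E[g_N\vee g_{N'}]\le E[\phi(\Lambda_m)]+24\cdot2^{-N}\le v_N+37\cdot2^{-N}.
\]
Since $|g_N-g_{N'}|=2(g_N\vee g_{N'})-g_N-g_{N'}$, the sequence $(g_N)$ is Cauchy in $L^1$. Its limit $g$ has mean $v$.
\end{proof}

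\begin{proof}[Proof of Theorem~\ref{th:max}(1)]
We first show that $(Y^n)$ is Cauchy in ucp. The argument is that of~\cite[Lemma 4.5]{DS}, except that we cap the gain in order to do without (NUPBR).

Suppose not. Then there are $\alpha>0$ and subsequences $(X^k)$, $(Z^k)$ of $(Y^n)$ with $P[\sup_t(X^k_t-Z^k_t)>\alpha]>\alpha$. We may assume that $X^k_1$ and $Z^k_1$ tend to $h$ a.s. Let $\tau$ be the first time of a grid at which $X^k-Z^k>\alpha$. For a suitable grid, $D_k=\{\tau<\infty\}$ has probability at least $\alpha$. Put $\theta=\alpha/(X^k_\tau-Z^k_\tau)\in\,]0,1[$ on $D_k$, and $\theta=0$ elsewhere. Hold one unit of $X^k$, and at $\tau$ exchange $\theta$ units of it for $\theta$ units of $Z^k$ and the amount $\alpha$ in cash. By Lemma~\ref{lem:closure}(2),
\[
(1-\theta)X^k_1+\theta Z^k_1+\alpha1_{D_k}\in\widehat K .
\]
By Mazur's lemma, forward convex combinations of the $1_{D_k}$ converge in $L^2$ to some $f\ge0$ with $E[f]\ge\alpha$. As $\widehat K$ is convex and closed, $h+\alpha f\in\widehat K$, a contradiction.

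So $Y^n\to Y$ in ucp for some $Y\in\oY$ with $Y_1=h$. Suppose that Emery convergence fails. Pass to a subsequence with $\inf_n\nn{Y^n-Y}_E>0$ and $P[|Y^n-Y|^*>4^{-n}]\le2^{-n}$. Let $L^n$ be $Y^n-Y$ truncated at $\pm4^{-n}$. Then~\eqref{eq:L} holds. Take $S^N=\sum_nG^n\bullet L^n$ and $g$ from Proposition~\ref{prop:gain}.

Fix $\alpha>0$ and start with capital $1+\alpha$. Hold $G^n$ units of $Y^n$ and $1-\sum_nG^n$ units of $Y$, and keep the rest in cash. Liquidate at the first grid time at which this would require a negative cash position. By Lemma~\ref{lem:closure}(2) the wealth process lies in $(1+\alpha)\oY$. Consider the event
\[
\{L^n=Y^n-Y\text{ for all }n\ge N\}\cap\{\inf_tS^N_t\ge4^{-N}-\alpha\},
\]
whose probability tends to $1$. On it the cash position in step $k$ is $\alpha+S^N_{t_{k-1}}-\sum_nG^n_kL^n_{t_{k-1}}\ge0$, so the terminal wealth is $h+\alpha+S^N_1$. Hence $(h+\alpha+g)/(1+\alpha)\in\widehat K$. Letting $\alpha\to0$ gives $h+g\in\widehat K$, a contradiction.
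\end{proof}

Without convexity we work with logarithms. The stopping time in the next lemma takes care of zeros of $Y$.

\begin{lemma}\label{lem:log}
Let $Y^n\in\oY$ be semimartingales with $Y^n\to Y$ in ucp. Let $\tau\le1$ be a stopping time such that $\inf_{t<\tau}Y_t>0$ a.s., and such that $Y=0$ on $[\tau,1]$ whenever $Y_\tau=0$. Suppose that $(Y^n)^\tau$ does not converge to $Y^\tau$ in the Emery topology. Then there are processes $L^n$ satisfying~\eqref{eq:L} and events $\Omega_N$ with $P[\Omega_N]\to1$, with the following properties.
\begin{enumerate}
\item The $L^n$ are constant after $\tau$, and they are semimartingales if $Y$ is one.
\item For each $S\in\cS_N$ there is $W\in\oY$ such that, on $\Omega_N$, we have $W=Ye^S$ outside $\{Y_\tau=0\}\times[\tau,1]$, and
\[
|W-Ye^S|^*\le2^{1-N}\exp(\sup_tS_t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=1_{\{Y_\tau=0\}}1_{[\tau,1]}$, $Z=Y^\tau+J$ and $Z^n=(Y^n)^\tau+J$. Then $\inf_tZ_t>0$. Pass to a subsequence such that $\inf_n\nn{Z^n-Z}_E>0$ and such that
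\[
E_n=\{|\log(Z^n/Z)|^*\le4^{-n},\ |Y^n-Y|^*\le2^{-n}\}
\]
has probability at least $1-2^{-n}$. Let $\Omega_N=\bigcap_{n\ge N}E_n$, and let $L^n$ be $\log(Z^n/Z)$ truncated at $\pm4^{-n}$. Then (1) holds.

Suppose that $\nn{L^n}_E\to0$ along a subsequence. Along it, the semimartingales $\log(Z^n\vee\frac1n)$ converge to $\log Z$ in the Emery metric. So $\log Z$ is a semimartingale, and applying $\exp$ gives $\nn{Z^n-Z}_E\to0$, a contradiction. This proves~\eqref{eq:L}.

Let $S=\sum_nG^n\bullet L^n\in\cS_N$. Up to $\tau$, invest everything in $Y^n$ when $G^n=1$, and in $Y$ when all $G^n$ vanish. At $\tau$ switch into $Y$. Use cash whenever the required process is zero at the time of purchase. By Lemma~\ref{lem:closure}(1) this defines $W\in\oY$.

On $\Omega_N$ we have $Y^n=Ye^{L^n}$ before $\tau$, and also at $\tau$ if $Y_\tau>0$. This gives the asserted equality. If $Y_\tau=0$ and $\tau\in\,]t_{k-1},t_k]$, then on $[\tau,1]$ we have $Ye^S=0$. There $W$ equals either $0$ or $\exp(S_{t_{k-1}}-L^n_{t_{k-1}})Y^n_\tau$ for some $n\ge N$. Since $Y^n_\tau\le2^{-N}$, the bound follows.
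\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}(2)(a)]
Suppose that Emery convergence fails. Apply Lemma~\ref{lem:log} with $\tau=1$, and then Proposition~\ref{prop:gain}. This gives $W^N\in\oY$ with $W^N_1\to he^g$ in probability. Since $h>0$ and $E[g]>0$, this contradicts maximality.
\end{proof}

\section{A characterization of Emery convergence}\label{sec:iff}

In this section (NUPBR) is in force, so all elements of $\oY$ are semimartingales. Theorem~\ref{th:iff} rests on the following lemma and proposition.

\begin{lemma}\label{lem:small}
Let $X\in\oY$, let $\tau\le1$ be a stopping time, and let $H\in b\mathcal E$ with $|H|\le1$. Then for $\eps>0$,
\[
P\big[X_\tau<\eps,\ |H\bullet(X-X^\tau)|^*>\sqrt\eps\big]\le\gamma(\eps^{-1/2}).
\]
In particular $X$ stays at $0$ from its first zero on.
\end{lemma}

\begin{proof}
Let first $X\in\Y$ and $\tau$ be finitely valued. Then $X-X^\tau=X_\tau(X'-1)$, where $X'\in\Y$ switches from cash into $X$ at $\tau$ on $\{X_\tau>0\}$. This gives the bound. The event is defined by strict inequalities, so the bound is preserved under ucp limits in $X$ and under decreasing limits in $\tau$. For the last assertion take $H=1$, let $\eps\to0$ and use Theorem~\ref{th:tails}.
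\end{proof}

\begin{proposition}\label{prop:two}
Let $L^n$ be semimartingales satisfying~\eqref{eq:L}, and assume that $\{\sup_tS_t:S\in\cS_1\}$ is bounded in $L^0$. Then there are a continuous adapted increasing process $A$, with $A_0=0$ and $P[A_1>0]>0$, and processes $S^{N,\pm}\in\cS_N$, such that $S^{N,\pm}\to\pm A$ in ucp.
\end{proposition}

\begin{proof}
By a monotone class argument and dominated convergence, the ucp closure $\overline\cS_N$ contains every finite sum $\sum_{n\ge N}1_{\Gamma_n}\bullet L^n$ with disjoint predictable sets $\Gamma_n$. It suffices to find $S^{N,\pm}$ in $\overline\cS_N$.

Let $L^n=M^n+B^n$ be the canonical decomposition, so that $|\Delta B^n|\le2\cdot4^{-n}$. Write $B^n=r^n\bullet V$ with one predictable increasing process $V$, and put $B^{n,\pm}=(r^n)^\pm\bullet V$.

\emph{Step 1: the positive drifts are dominated.} Let $b\ge1$, and let $\rho\le1$ be a stopping time with $B^{n,+}_\rho\le b+\frac12$. With $\eps=4^{-n}$, It\^o's formula for $(\eps-L^n)^2$ gives
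\[
[L^n,L^n]\le4\eps^2+2(\eps-L^n_-)\bullet M^n+4\eps B^{n,+}.
\]
By localization, and since $[M^n,B^n]$ is a local martingale, we obtain $E[M^n,M^n]_\rho\le E[L^n,L^n]_\rho\le7b\eps$. Hence, for predictable $H$ with $|H|\le1$,
\begin{equation}\label{eq:cont}
E[L^n,L^n]_\rho\le7b\,4^{-n},\qquad E\Big[\sup_{t\le\rho}|(H\bullet M^n)_t|\Big]\le6\sqrt b\,2^{-n}.
\end{equation}

Let $\Lambda^m=\big(\max_{n\le m}(r^n)^+\big)\bullet V$, whose jumps are at most $\frac12$. Let $\Gamma_n$ be the set where $r^n>0$ and $n$ is the smallest index in $\{1,\dots,m\}$ attaining the maximum. Then
\[
S=\sum_{n\le m}1_{\Gamma_n}\bullet L^n=\Lambda^m+\sum_{n\le m}1_{\Gamma_n}\bullet M^n\in\overline\cS_1 .
\]
Apply~\eqref{eq:cont} with $\rho=\inf\{t:\Lambda^m_t\ge b\}\wedge1$. This gives
\[
P[\Lambda^m_1\ge b]\le P[\sup_tS_t\ge b/2]+12/\sqrt b .
\]
The right-hand side tends to $0$ as $b\to\infty$, uniformly in $m$. Therefore $\Lambda=\big(\sup_n(r^n)^+\big)\bullet V$ is a.s.\ finite.

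Now apply~\eqref{eq:cont} with $\rho=\inf\{t:\Lambda_t\ge b\}\wedge1$, and let $b\to\infty$. For all predictable $H^n$ with $|H^n|\le1$ we get
\begin{equation}\label{eq:sum}
\sum_n[L^n,L^n]_1<\infty,\qquad\sum_n|H^n\bullet M^n|^*<\infty\qquad\text{a.s.}
\end{equation}
In particular $B^{n,+}-B^{n,-}=L^n-M^n\to0$ uniformly, a.s. So the processes $U^{n,\pm}=1_{\{\pm r^n>0\}}\bullet L^n$ satisfy
\begin{equation}\label{eq:U}
|U^{n,\pm}\mp B^{n,+}|^*\to0\quad\text{a.s.}
\end{equation}

\emph{Step 2: the process $A$.} Write $B^{n,+}=q^n\bullet\Lambda$ with predictable $q^n\in[0,1]$. Consider the finite measure $d\mu=(1+\Lambda_1)^{-1}d\Lambda\,dP$ on the predictable $\sigma$-field. By Mazur's lemma, finite convex combinations $\sum_{n\ge N}\lambda^N_nq^n$ converge in $L^2(\mu)$ to some $q\in[0,1]$. Put $A=q\bullet\Lambda$. Then $\sum_n\lambda^N_nB^{n,+}\to A$ in ucp. The jumps of these processes are at most $2\cdot4^{-N}$, so $A$ is continuous. By~\eqref{eq:U},
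\begin{equation}\label{eq:conv}
\sum_n\lambda^N_nU^{n,\pm}\to\pm A\quad\text{in ucp.}
\end{equation}
If $A_1=0$ a.s., then $\liminf_n\int q^nd\mu=0$. Along a subsequence $B^{n,+}_1$, and hence also $B^{n,-}_1$, would tend to $0$ in probability. Together with~\eqref{eq:sum} this contradicts~\eqref{eq:L}.

\emph{Step 3: replacing convex combinations by switching.} Fix $N$ and a sign. Write $U^n=U^{n,\pm}$ and $U=\sum_{n\in F}\lambda^N_nU^n$, with $F$ finite. Take a grid. On an auxiliary space let $I_1,\dots,I_m$ be independent with law $\lambda^N$, and put
\[
S^I=\sum_k1_{]t_{k-1},t_k]}\bullet U^{I_k}.
\]
For each value of $I$ we have $S^I\in\overline\cS_N$. For fixed $\omega$, the sequence $(S^I-U)_{t_k}$ has independent centred increments, with total variance at most $Q=\sum_{n\in F}\sum_k(U^n_{t_k}-U^n_{t_{k-1}})^2$. Let $w$ be the largest oscillation of any $U^n$, $n\in F$, on a grid interval. By Doob's inequality, the mean of $|S^I-U|^*$ over $I$ is at most $2\sqrt Q+2w$.

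As the mesh tends to $0$, we have $\limsup w\le2\cdot4^{-N}$, and $Q$ converges in probability to $\sum_{n\in F}[U^n,U^n]_1\le R_N:=\sum_{n\ge N}[L^n,L^n]_1$. By Fubini's theorem, some grid and some value of $I$ satisfy
\[
\nn{S^I-U}\le E\big[1\wedge2\sqrt{R_N}\big]+5\cdot4^{-N}.
\]
Take this $S^I$ as $S^{N,\pm}$. The right-hand side tends to $0$ by~\eqref{eq:sum}, and~\eqref{eq:conv} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
(2)$\Rightarrow$(1). Suppose that $Y^n\to Y$ in ucp, but $\nn{Y^n-Y}_E\ge3\delta>0$ for all $n$. Choose $\eps>0$ with $\sqrt\eps+\gamma(\eps^{-1/2})<\delta$, and let $\tau=\inf\{t:Y_t<\eps/2\}\wedge1$. By Lemma~\ref{lem:small}, $\nn{Y-Y^\tau}_E<\delta$, and $\nn{Y^n-(Y^n)^\tau}_E<\delta$ for large $n$. So $(Y^n)^\tau$ does not converge to $Y^\tau$ in the Emery topology, and Lemma~\ref{lem:log} applies.

Let $S\in\cS_N$, and let $W$ be given by that lemma. The process $S$ is constant after $\tau$ and has jumps at most $\frac12$. Hence
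\[
\sup_tS_t\le1+\log(2|W|^*/\eps)\quad\text{on }\Omega_N .
\]
An element of $\cS_1$ is the sum of an element of $\cS_N$ and of integrals, with integrands bounded by $1$, against the fixed semimartingales $L^1,\dots,L^{N-1}$. Since $P[\Omega_N]\to1$, (NUPBR) shows that $\{\sup_tS_t:S\in\cS_1\}$ is bounded in $L^0$.

Take $A$ and $S^{N,\pm}$ from Proposition~\ref{prop:two}. The corresponding $W^{N,\pm}\in\oY$ converge in ucp to $Ye^{\pm A}$, so $Ye^{\pm A}\in\oY$. The process $A$ is continuous, non-zero and constant after $\tau$, while $Y\ge\eps/2$ before $\tau$. Hence $Ye^A\ne Y$, and (2) fails.

(1)$\Rightarrow$(2). Suppose that $Ye^{\pm A}\in\oY$ and $Ye^A\ne Y$. Since $Y$ is absorbed at $0$, the variable $\int_0^1Y_{t-}\,dA_t$ is not a.s.\ zero. Put
\[
\sigma_i=\inf\{t:A_t\ge i/n\}\wedge1,\qquad\xi^n=\sum_{i\ge0}(-1)^i1_{]\sigma_i,\sigma_{i+1}]},\qquad C^n=\xi^n\bullet A .
\]
Then $0\le C^n\le1/n$. The process $Ye^{C^n}$ arises by switching into $Ye^{(-1)^iA}$ at $\sigma_i$ on $\{Y_{\sigma_i}>0\}$, for $i=0,1,\dots$. Almost surely $\sigma_i=1$ for large $i$, so $Ye^{C^n}\in\oY$ by Lemma~\ref{lem:closure}(1). Clearly $Ye^{C^n}\to Y$ uniformly, and
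\[
Ye^{C^n}-Y=(e^{C^n}-1)\bullet Y+(Y_-e^{C^n}\xi^n)\bullet A .
\]
The first term tends to $0$ in the Emery topology. The integral of $\xi^n$ against the second is at least $\int_0^1Y_{t-}\,dA_t$ at time $1$. So (1) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}(2)(b)]
We verify condition (2) of Theorem~\ref{th:iff}. If $Ye^A\in\oY$, maximality gives $Y_1e^{A_1}=Y_1$. So $Y_1=0$ on $\{A_t>0\}$, for every $t$. Switching from $Y$ into cash at time $t$ on $\{A_t>0\}$ yields the terminal value $Y_1+Y_t1_{\{A_t>0\}}$. By maximality again, $Y_t=0$ on $\{A_t>0\}$. Hence $Ye^A=Y$.
\end{proof}

\appendix
\section{The remaining hypotheses}\label{app}

In each example $\Y$ is the smallest switching set containing the given processes $Y^n$, $n\ge2$. We put $I_n=\,]1-2^{-n},1-2^{-n-1}[$, and $D$ denotes an event of probability $1/2$.

\begin{example}
\emph{Theorem~\ref{th:max}(1) fails without convexity, even under (NUPBR).} Let the filtration be trivial before time $1/3$. At that time i.i.d.\ variables $\xi_n$, uniform on $\{1,2\}$, are revealed. The event $D$ is independent of them and is revealed at time $2/3$. Put $h=3\cdot1_D$. Let $Y^n$ jump from $1$ to $(1-\frac1n)\xi_n$ at time $1/3$, and to $(1-\frac1n)h$ at time $2/3$. Then $Y^n_1\to h$, but $Y^n_{1/3}$ does not converge in probability.

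Terminal values of $\Y$ have the form $RR'\le6$. Here $R=1$ or $R=(1-\frac1n)\xi_n$ for a deterministic $n$. Further, $R'=1$ on some $C\in\F_{1/3}$, and $R'=h/\xi_\nu$ off $C$, with a random index $\nu$. To see that $h$ is maximal, let $R_kR'_k\to f\ge h$. Since $R_k\le2$, we have $P[C_k\cap D]\to0$. Hence $P[C_k]\to0$, and $f=0$ off $D$. As $R_kR'_k\le3R_k$, no index $n$ occurs infinitely often. Therefore $\liminf_kP[B\cap\{R_k\le1\}]\ge P[B]/2$ for every event $B$, which forces $f\le3$. So $f=h$.
\end{example}

\begin{example}
\emph{Theorem~\ref{th:max}(2) fails if neither (a) nor (b) is assumed.} Let the only information be $D$, revealed at time $1/2$. Choose integers $m_n$ with
\[
\log m_n\ge n+\sum_{2\le i<n}(2m_i+3)\log m_i .
\]
At time $1/2$ let $Y^n$ jump from $1$ to $2-\frac1n$ on $D$, and to $m_n^{-3}$ off $D$. Off $D$, let it then jump $m_n$ times to $m_n^{-1}$ and back during $I_n$. The $Y^n$ converge uniformly to the process $Y$ which equals $2\cdot1_D$ on $[1/2,1]$. Off $D$ the variation of $Y^n-Y$ after time $1/2$ is at least $1$, so there is no Emery convergence.

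An element of $\Y$ which holds cash over time $1/2$ ends at $1$ on $D$. One which holds $Y^n$ ends at $2-\frac1n$ on $D$. Off $D$ it ends at $w=m_n^{-3}\prod_im_i^{2j_i}$, a finite product with integers $|j_i|\le m_i$. The total exponent of $m_n$ is odd, hence non-zero. Considering the largest index with non-zero exponent gives $|\log w|\ge n$. So the only element of $\widehat K$ which is at least $2$ on $D$ is $Y_1$, and $Y_1$ is maximal.
\end{example}

\begin{example}
\emph{Theorem~\ref{th:iff} fails without (NUPBR).} Take a trivial filtration, and let $\log Y^n$ jump $n$ times from $0$ to $1/n$ and back during $I_n$. Then $Y^n\to1$ uniformly, but not in the Emery topology. Every element of $\oY$ is constant between consecutive jump times of the family $(Y^n)$, and these accumulate only at $1$. So $1$ is the only continuous element of $\oY$, and $Y=1$ satisfies condition (2).
\end{example}

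\end{document}
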